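\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{te}{Theorem}[section]
\newtheorem{prop}[te]{Proposition}
\newtheorem{co}[te]{Corollary}
\newtheorem{lemme}[te]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[te]{Definition}
\theoremstyle{remark}
\newtheorem{rque}[te]{Remark}
\newcommand{\ad}{\mathrm{ad}}

\title{Elementary subgroups of virtually free groups, without real trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andr\'e proved that a finitely generated virtually free group is a multiple legal large extension of each of its proper $\forall\exists$-elementary subgroups. This contains Perin's theorem that elementary subgroups of finitely generated free groups are free factors. We give a short, self-contained proof that needs neither real trees, nor the shortening argument, nor JSJ decompositions. It rests on Whitehead's cut vertex lemma, a comparison of polynomial and exponential growth in a finite graph, and an Euler characteristic count.
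\end{abstract}

\maketitle

\section{Introduction}

A subgroup $H$ of a group $G$ is \emph{elementary} if $H$ and $G$ satisfy the same first-order sentences with parameters in $H$. It is \emph{$\forall\exists$-elementary}, or \emph{$\exists\forall\exists$-elementary}, if this holds for the sentences of the corresponding form (see paragraph \ref{logic}).

The non-abelian free factors of a finitely generated free group are elementary, by the work of Sela \cite{Sel06} and of Kharlampovich and Myasnikov \cite{KM06}. Perin \cite{Per11} showed that there are no other elementary subgroups, as a case of her theorem on torsion-free hyperbolic groups (see also \cite{GLS20}). She later gave a second proof for free groups, based on the definability of certain automorphic orbits \cite{Per19}. Andr\'e \cite{And19b} extended the result to virtually free groups, where free products with $\mathbb{Z}$ must be replaced by the extensions defined below.

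Throughout, $G$ denotes a finitely generated virtually free group that is not virtually cyclic; finite groups count as virtually cyclic. If $N$ is a non virtually cyclic subgroup of a hyperbolic group $L$, we write $E_L(N)$ for the largest finite subgroup of $L$ normalized by $N$ (see \cite{Ol93}).

\begin{de}[Andr\'e \cite{And19a}]\label{legal}
A non virtually cyclic hyperbolic group is a \emph{legal large extension} of its subgroup $L$ if it has a presentation
\[\langle L,t \mid [t,c]=1 \text{ for all } c\in C\rangle,\]
where $C\subset L$ is a finite subgroup, $N_L(C)$ is not virtually cyclic, and $E_L(N_L(C))=C$. A \emph{multiple legal large extension} is the result of $n\geq 1$ successive legal large extensions.
\end{de}

The purpose of this paper is to give a new proof of the following theorem.

\begin{te}[Andr\'e \cite{And19b}]\label{main}
If $H$ is a proper $\forall\exists$-elementary subgroup of $G$, then $G$ is a multiple legal large extension of $H$.
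\end{te}

When $G$ is free, the groups $C$ are trivial and the conclusion makes $H$ a free factor. In the opposite direction, Theorem 1.10 of \cite{And19a} states that a subgroup is $\exists\forall\exists$-elementary in each of its multiple legal large extensions. As in \cite{And19b}, quoting this earlier result gives a characterization. We use it for nothing else.

\begin{co}
For a proper subgroup $H$ of $G$, being $\forall\exists$-elementary, being $\exists\forall\exists$-elementary, and having $G$ as a multiple legal large extension are equivalent.
\end{co}

The proof of Theorem \ref{main} in \cite{And19b} calls on a relative shortening theorem and a relative co-Hopf theorem, both of which rest on Rips' theory of actions on real trees. It also uses the JSJ decomposition, accessibility, and the analysis of preretractions carried out in \cite{And18a,And18b}. None of these is used here. Our prerequisites are Bass--Serre theory, Hilbert's basis theorem, the Hopf property of free groups, and the homology of surfaces.

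Here is the idea. The main point is to show that $H$ equals the one-ended factor $U$ of $G$ relative to $H$. To each retraction $G\to H$ we attach a foliated $2$-complex for $U$, of bounded size. Whitehead's lemma ensures that its leaves have no dead ends, apart from boundedly many exceptions. Where the leaves do not branch, the complex is a surface. If one measures distance in a leaf by counting only the branch points, then leaves grow polynomially, whereas a trivalent tree grows exponentially. So, up to a homeomorphism of the surface part, the retraction kills a short loop. This gives a $\forall\exists$-sentence that holds in $H$. An Euler characteristic count shows that it fails in $G$.

The shape of this sentence is taken from \cite{Per11} and \cite{And19b}. Several other ingredients have a history. Lemma \ref{whitehead} is a form of the cut vertex lemma of Whitehead \cite{Whi36} and Stallings \cite{Sta99}; see Lyman \cite{Lym22} for actions on trees. Our complex is a band complex in the sense of Rips \cite{BF95}, and is akin to Guirardel's core \cite{Gui05}. The polynomial growth of leaves is exploited by Gaboriau, Levitt and Paulin \cite{GLP94}. Setting the quadratic part of a system aside goes back to Makanin \cite{Mak82}; see \cite{DG10} for virtually free groups. A homological obstruction also underlies Perin's proof in \cite{Per11} that a free group is not a hyperbolic floor. What we add is the observation that, once Whitehead's condition holds, a single first-return construction replaces both the Rips machine and the JSJ decomposition, together with the short proof of Lemma \ref{surface}.

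\section{Preliminaries}

\subsection{Formulas and conventions}\label{logic}

A $\forall\exists$-sentence with parameters in $H$ has the form $\forall\bm{x}\,\exists\bm{y}\ \theta(\bm{x},\bm{y})$, where $\theta$ is a boolean combination of equations with constants in $H$. Either tuple may be empty, so universal and existential sentences are included. The $\exists\forall\exists$-sentences have one more block of quantifiers in front.

Trees are simplicial and groups act on them without inversions. A group is \emph{one-ended relative to} a family of subgroups if it fixes a vertex whenever it acts on a tree with finite edge stabilizers and each member of the family fixes a vertex. We write $\ad(g)$ for $x\mapsto gxg^{-1}$. A homomorphism \emph{is a conjugation on} a subgroup $A$ if it agrees on $A$ with $\ad(g)$, for some $g$ in the target group.

A finitely generated group is virtually free if and only if it acts on a tree with finite stabilizers and finite quotient \cite{KPS73}. Such a group is finitely presented, has finitely many conjugacy classes of finite subgroups, and its torsion-free subgroups are free. We fix a torsion-free normal subgroup $G'$ of finite index in $G$. For graphs of groups and of spaces we refer to \cite{SW79}.

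\subsection{Retractions}

The group $G$ is linear. By Hilbert's basis theorem, every system of equations over $G$ in finitely many variables is therefore equivalent to a finite subsystem (see \cite{BMR99}). The first half of the next lemma is a standard consequence.

\begin{lemme}\label{retract}
Let $H$ be a $\forall\exists$-elementary subgroup of $G$. Then $H$ is an infinite retract of $G$; in particular it is finitely generated. Every finite subgroup of $G$ has a conjugate in $H$, so every retraction $G\to H$ has torsion-free kernel.
\end{lemme}

\begin{proof}
Write $G=\langle\bm{s}\mid R(\bm{s})=1\rangle$ with $\bm{s}$ finite, and choose words with $g=w_g(\bm{s})$ for $g\in G$. Retractions $G\to H$ correspond to solutions in $H$ of the system
\[R(\bm{x})=1,\qquad w_h(\bm{x})=h\quad (h\in H).\]
Let $\mathcal{R}(\bm{x})$ be an equivalent finite subsystem. It has the solution $\bm{s}$ in $G$, so it has a solution in $H$. If $H$ were finite, the universal sentence listing its elements would make $G$ finite.

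Let $C_1,\dots,C_r$ represent the conjugacy classes of finite subgroups of $H$. For each $k$, the statement that every subgroup of order $k$ is conjugate to some $C_i$ is a $\forall\exists$-sentence with parameters. It holds in $H$, hence in $G$.
\end{proof}

\subsection{Whitehead's condition and the one-ended factor}\label{factor}

Let $H$ be an infinite finitely generated subgroup of $G$. Call a $G$-tree \emph{admissible} if its stabilizers and its quotient are finite and adjacent vertices never lie in the same orbit. Such a tree exists, by barycentric subdivision, and it contains an $H$-invariant subtree $T$ with $T/H$ finite. We fix the $H$-tree $T$ and let the admissible tree containing it vary.

A \emph{sheet} is a coset $gH$, which we picture as the subtree $gT$. Distinct cosets count as distinct sheets even if these subtrees coincide. Only finitely many sheets pass through a given vertex, since $T/H$ and the stabilizers are finite.

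\begin{lemme}\label{whitehead}
There is an admissible tree containing $T$ with the following property.
\begin{itemize}
\item[(W)] If the sheets through a vertex $v$ are coloured with two colours, and both colours occur, then at least two edges at $v$ lie in sheets of both colours.
\end{itemize}
\end{lemme}

\begin{proof}
The number of $G'$-orbits of vertices in $G\cdot T$ is at most $[G:G']$ times the number of vertices of $T/H$. Choose the admissible tree so that this number of orbits is maximal, and let $v$ be a vertex of $G\cdot T$.

Let $W$ be the finite bipartite graph whose vertices are the sheets through $v$ and the neighbours of $v$, a sheet being joined to $w$ when it contains the edge $vw$. Call two sheets \emph{equivalent} if, for every neighbour $w$, they lie in the same component of $W\setminus\{w\}$. It suffices to show that there is only one class. Indeed, if no edge at $v$ other than $vw$ lies in sheets of both colours, then the sheets in each component of $W\setminus\{w\}$ have a single colour.

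Form $\overline{W}$ from $W$ by identifying each class to a vertex and merging parallel edges. This graph is a forest. For an embedded cycle would pass through at least two classes, and would stay connected after the removal of any one neighbour $w$; so these classes would lie in one component of $W\setminus\{w\}$ for every $w$, and would coincide. The finite group $G_v$ acts on $\overline{W}$ without inversions, so we can choose equivariantly one vertex in each component. Joining these vertices to a new vertex turns $\overline{W}$ into a $G_v$-tree that contains the neighbours of $v$.

Replace the star of $v$ by this tree, and do the same equivariantly at all translates of $v$, no two of which are adjacent. The result is an admissible tree. It contains a copy of $T$, because each sheet through $v$ can be rerouted through its class. In $G\cdot T$, each translate of $v$ has been replaced by one vertex per class. Since $G'$ acts freely, maximality implies that there is only one class.
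\end{proof}

Fix such a tree. Let $X$ be the component of $G\cdot T$ containing $T$, and let $U$ be its stabilizer. Then $H\subset U$, the quotient $X/U$ is finite, and $X$ is the union of the sheets $uH$ with $u\in U$. From now on only these sheets are considered. Collapsing the translates of $X$ shows that
\begin{itemize}
\item[$(*)$] $G$ is the fundamental group of a finite graph of groups with finite edge groups, in which one vertex group is $U$ and the others are finite.
\end{itemize}
We call $U$ the \emph{one-ended factor} of $G$ relative to $H$. The next lemma justifies the name.

\begin{lemme}\label{oneended}
Every finite-index subgroup $L$ of $U$ is one-ended relative to the subgroups $L\cap uHu^{-1}$, $u\in U$.
\end{lemme}

\begin{proof}
Suppose that $L$ acts on a tree with finite edge stabilizers and that each $L\cap uHu^{-1}$ fixes a vertex. This vertex is unique, as the subgroup is infinite; assign it to the sheet $uH$. Fix an edge $\varepsilon$ of the tree, and colour each sheet by the side of $\varepsilon$ on which its vertex lies. Call an edge of $X$ \emph{mixed} if it lies in sheets of both colours.

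Modulo $L$, there are finitely many triples formed by an edge of $X$ and two sheets containing it. The vertices assigned to two sheets are separated by finitely many edges, and $\varepsilon$ has finite stabilizer. Hence there are finitely many mixed edges. By (W) the forest they form has no vertex of valence one, so it is empty. By (W) again, the sheets through any vertex have a single colour. Since $X$ is connected, all sheets have the same colour. As $\varepsilon$ was arbitrary, they are all assigned the same vertex, and $L$ fixes it.
\end{proof}

\subsection{Complexes that are surfaces away from a subgraph}

The \emph{valence} of an edge in a $2$-complex is the number of times it occurs in the boundaries of $2$-cells. For a finitely generated free group $L$, we put $\chi(L)=1-\mathrm{rank}(L)$.

\begin{lemme}\label{surface}
Let $Z$ be a finite connected $2$-complex whose fundamental group $L$ is free and non-trivial. Let $Q$ be a subgraph that contains all the vertices and all the edges of valence other than two. Let $A_1,\dots,A_m$ be the images in $L$ of the fundamental groups of the components of $Q$, and suppose that $L$ is one-ended relative to the $A_j$. Then every endomorphism $b$ of $L$ that is a conjugation on each $A_j$ is injective.
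\end{lemme}

\begin{proof}
We first replace $Z$ by an aspherical graph of spaces. Removing a regular neighbourhood of $Q$ leaves a compact surface, possibly disconnected or empty, and $Z$ is obtained by attaching its boundary curves to $Q$. In the resulting van Kampen description of $L$, replace the fundamental groups of the components of $Q$ by the $A_j$, and cap off with a disc every boundary curve that is trivial in $L$. This only adds relations that already hold in $L$. So $L$ splits as a graph of groups whose vertex groups are the $A_j$ and the groups of the capped surfaces, with a trivial edge group for each capped curve and an infinite cyclic one for each remaining curve.

By one-endedness, $L$ is carried by one component of the subgraph obtained by deleting the edges with trivial group. No surface in this component is closed, since $L$ is free and non-trivial. None is a disc, since the remaining curves are non-trivial. Thus $L=\pi_1(M)$ for an aspherical graph of spaces $M=R\cup_{\partial S}S$. Here $R$ is a non-empty disjoint union of finite connected graphs that realize some of the non-trivial $A_j$, and $S$ is a disjoint union of compact connected surfaces with non-empty boundary. All components of $R$ and $S$ have $\chi\leq0$, and $\chi(L)=\chi(R)+\chi(S)$.

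Since $M$ is aspherical, $b$ is induced, up to conjugation, by a map $M\to M$ that is the identity on $R$. Take homology modulo $2$. As $L$ is free, $H_2(M)=0$, so $H_2(M,R)$ embeds in $H_1(R)$. Our map therefore induces the identity on $H_2(M,R)$, a space with one basis vector for each component of $S$. The map also lifts to the cover $\widehat{M}=\widehat{R}\cup\widehat{S}$ with fundamental group $B=b(L)$. Hence the projection $H_2(\widehat{M},\widehat{R})\to H_2(M,R)$ is onto. Its source is spanned by the classes of the compact components of $\widehat{S}$. So every component of $S$ has a finite cover among the components of $\widehat{S}$. The lifted map shows that every component of $R$ has a copy among the components of $\widehat{R}$. Select one such vertex space of $\widehat{M}$ over each component of $R$ and of $S$. The Euler characteristics of the selected spaces add up to at most $\chi(L)$.

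The group $B$ is finitely generated, so it is carried by a finite connected subgraph of the graph of spaces $\widehat{M}$, which we may take to contain the selected vertices. The edge groups are trivial or infinite cyclic, so the vertex groups $B_v$ are finitely generated, and
\[\chi(B)=\sum_v\chi(B_v)-\#\{\text{edges with trivial group}\}.\]
Root a spanning tree at a selected vertex. A vertex with trivial group contributes $+1$ to the sum, and this is cancelled by the edge leading from it towards the root. All other vertices contribute at most $0$. Hence $\chi(B)\leq\chi(L)$, that is, $\mathrm{rank}(B)\geq\mathrm{rank}(L)$. By the Hopf property, the surjection $b:L\to B$ is an isomorphism.
\end{proof}

\section{Elementary subgroups of virtually free groups}

In this section $H$ is a proper $\forall\exists$-elementary subgroup of $G$. By Lemma \ref{retract}, paragraph \ref{factor} applies to $H$ and provides $T$, $X$ and $U$.

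\subsection{The subgroup $H$ is its own one-ended factor}

Most of the work goes into the following statement.

\begin{prop}\label{HU}
We have $U=H$.
\end{prop}

We attach a complex to each retraction, and prove four lemmas about it. Lemmas \ref{loop} and \ref{list} produce a sentence that holds in $H$ if $U\neq H$. Lemma \ref{rigid} refutes this sentence in $G$.

Let $\varphi:G\to H$ be a retraction, and let $U$ act on $X\times T$ by $u(x,y)=(ux,\varphi(u)y)$. We think of $X$ as horizontal and of the second factor as vertical, and we call $y$ the \emph{height}. Vertical lengths are counted in half-edges of $T$, which we call \emph{unit segments}. A sheet $\ell=uH$ comes with an isomorphism
\[p_\ell:uT\to T,\qquad p_\ell(x)=\varphi(u)u^{-1}x.\]
It does not depend on the representative $u$, because $\varphi$ is the identity on $H$.

For an edge $e$ of $X$ with midpoint $m_e$, mark the points $p_\ell(m_e)$ for all sheets $\ell$ containing $e$, and let $D_e\subset T$ be their convex hull. For a vertex $v$ of $X$, mark the points $p_\ell(v)$ for all sheets $\ell$ through $v$, as well as the marked points of $D_e$ for all edges $e$ at $v$, and let $D_v$ be their convex hull. In addition, mark equivariantly in each $D_v$ an endpoint of a unit segment that is fixed by the finite group $\varphi(U_v)$. Put
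\[K_\varphi=\bigcup_v\,\{v\}\times D_v\ \cup\ \bigcup_e\,e\times D_e\ \subset X\times T.\]
This is a tree of finite trees, so it is simply connected. The group $U$ acts on it properly and cocompactly.

Subdivide each $D_v$ and each $D_e$ at its own marked points and branch points. This makes $K_\varphi$ a $2$-complex. It has \emph{vertical edges} in the trees $\{v\}\times D_v$, a \emph{horizontal edge} $e\times\{y\}$ for each vertex $y$ of $D_e$, and a \emph{rectangle} $e\times I$ for each edge $I$ of $D_e$. A vertical side of a rectangle may consist of several edges. The vertical edges
\[\{v\}\times[p_\ell(v),p_\ell(m_e)],\qquad v\in e\subset\ell,\]
have length one; we call them \emph{exceptional}.

\begin{de}
Let $P_\varphi$ be the subgraph of $K_\varphi$ made of all vertices, all horizontal edges, all exceptional edges, and all vertical edges of valence at least three. The stabilizers in $U$ of the components of $P_\varphi$ are the \emph{$\varphi$-peripheral} subgroups.
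\end{de}

By cocompactness, these subgroups are finitely generated and form finitely many conjugacy classes in $U$.

\begin{lemme}\label{basic}
Every edge outside $P_\varphi$ has valence two. Every finite subgroup of $U$, and every conjugate of $H$ in $U$, lies in a $\varphi$-peripheral subgroup.
\end{lemme}

\begin{proof}
Let $\{v\}\times I$ be a non-exceptional vertical edge, and let $y$ be the midpoint of a unit segment in $I$. For each sheet $\ell$ through $v$, the union of the segments $[p_\ell(v),p_\ell(m_e)]$ with $v\in e\subset\ell$ is connected and misses $y$. Colour $\ell$ by the side of $y$ on which this union lies. Both colours occur, since $y\in D_v$. By (W), we have $y\in D_e$, and so $I\subset D_e$, for at least two edges $e$ at $v$. The valence is thus at least two, which proves the first assertion.

A finite subgroup fixes a vertex $v$ of $X$, hence the additional marked point of $\{v\}\times D_v$. For a sheet $\ell=uH$, the horizontal edges $e\times\{p_\ell(m_e)\}$ and the exceptional edges defined by $\ell$ form a connected subgraph of $P_\varphi$ that is invariant under $uHu^{-1}$.
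\end{proof}

Let $F=U\cap G'$. This free group acts freely on $X$, so $Z_\varphi=K_\varphi/F$ is a finite complex with fundamental group $F$. The finite group $\Phi=U/F$ acts on it and preserves $Q_\varphi=P_\varphi/F$. Below, \emph{bounded} means bounded independently of $\varphi$. The trees $D_v$ and $D_e$ may be very long, but they have boundedly many marked points. So $Z_\varphi$ has boundedly many cells, each of bounded perimeter, where perimeter means number of edges.

\begin{lemme}\label{loop}
Suppose that $U\neq H$. Then $Z_\varphi$ has a second $\Phi$-invariant cell structure with boundedly many cells, each of bounded perimeter, such that:
\begin{enumerate}
\item $Q_\varphi$, with its vertical edges subdivided, is a subgraph;
\item some edge loop of bounded combinatorial length represents a non-trivial element of $F\cap\ker\varphi$.
\end{enumerate}
\end{lemme}

\begin{proof}
We drop the index $\varphi$.

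\smallskip
\emph{Step 1: the cell structure.} Whenever a vertex lies in the interior of a vertical side of a rectangle, draw from it the horizontal line into that rectangle. Continue this line across edges outside $Q$, which have valence two, until it meets $Q$ again. It does so eventually, because the continuation is uniquely reversible and only finitely many heights are available in each rectangle. We obtain boundedly many arcs, called \emph{separatrices}.

The separatrices cut the rectangles into smaller ones. A vertical side of a small rectangle has no vertex in its interior. So it either lies in an edge of $Q$, or is glued to exactly one other such side. The small rectangles thus line up in chains of two kinds: \emph{strips}, whose two vertical ends lie in $Q$, and \emph{closed chains}, which are annuli or M\"obius bands. Every chain runs along a separatrix or along a horizontal side of an original rectangle, and each separatrix borders at most two chains. Hence the number of chains is bounded.

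Cut each closed chain along at least one and at most $|\Phi|$ of its vertical sides, in a $\Phi$-invariant way. The graph $Q$, the separatrices and these cuts form the $1$-skeleton of a $\Phi$-invariant cell structure. Its vertices are the old ones and the endpoints of the separatrices and of the cuts. It has boundedly many cells and its edges have bounded valence, so the perimeters are bounded. It remains to prove (2).

\smallskip
\emph{Step 2: horizontal loops.} Suppose that some closed horizontal curve passes through midpoints of unit segments, does not backtrack, and crosses the new $1$-skeleton a bounded number of times. It projects to a non-backtracking loop in the graph $X/F$, so it represents some $f\in F\setminus\{1\}$. Its lift stays at a constant height, so $\varphi(f)$ fixes a point of $T$ and has bounded finite order. A bounded power of the curve, pushed into the $1$-skeleton, then gives (2). A closed chain contains such a curve, which goes around it once or twice. We may therefore assume that all chains are strips.

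\smallskip
\emph{Step 3: growth.} Let $\Gamma$ be the finite graph whose vertices are the midpoints of the unit segments in the vertical edges of $Q$, and whose edges are the horizontal arcs joining them through the strips. Boundedly many vertices of $\Gamma$ lie on exceptional edges; call them exceptional too. All the others have degree at least three.

Number the vertices of $\Gamma$ by distinct integers, consecutively along each original vertical edge of $Q$. The $i$-th strip joins $m$ to $\pm m+a_i$, where the sign and the integer $a_i$ depend only on $i$. Let $s$ be a bound on the number of strips. A vertex at distance at most $r$ from $m$ has a number of the form $\pm m+\sum_i k_ia_i$ with $|k_i|\leq r$. So a ball of radius $r$ has at most $2(2r+1)^s$ vertices. Fix $r$, depending only on $s$, such that
\[2^r>2(2r+1)^s.\]
If $\Gamma$ has a cycle of length at most $2r$, Step 2 applies. If not, a ball of radius $r$ without exceptional vertices would have at least $2^r$ vertices, which is impossible. So every vertex is within distance $r$ of an exceptional one, and $\Gamma$ has boundedly many vertices. In other words, the new $1$-skeleton has bounded total vertical length.

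In this last case, a spanning tree of the $1$-skeleton gives a presentation of $F$ of bounded size, whose generators are loops of bounded vertical length. Their images under $\varphi$ move some point of $T$ by a bounded amount. As $H$ acts properly and cocompactly on $T$, a conjugation brings these images into a fixed finite subset of $H$. So, up to conjugation, only finitely many pairs of a presentation and a homomorphism to $H$ arise in this way. Each of these homomorphisms has non-trivial kernel. Indeed, for $u\in U\setminus H$, the element $u^{-1}\varphi(u)$ of $\ker\varphi$ has infinite order by Lemma \ref{retract}, and one of its powers lies in $F$. Choosing a non-trivial element of each of these finitely many kernels gives (2).
\end{proof}

\begin{lemme}\label{list}
Suppose that $U\neq H$. There are retractions $\varphi_1,\dots,\varphi_k$ and elements $f_1,\dots,f_k$ of $F\setminus\{1\}$ with the following property. For every retraction $\varphi:G\to H$, there are an index $i$ and an automorphism $\alpha$ of $U$ such that $\varphi\alpha(f_i)=1$ and $\alpha$ is a conjugation on every $\varphi_i$-peripheral subgroup.
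\end{lemme}

\begin{proof}
For each $\varphi$, record the following data from Lemma \ref{loop}: the new $1$-skeleton with its $\Phi$-action, the boundary loops of the $2$-cells, the subgraph $Q_\varphi$ with its projection to $X/F$, and the loop given by (2). These data have bounded size, so they fall into finitely many isomorphism types. Choose a retraction $\varphi_i$ of each type, and let $f_i\in F$ be represented by its loop.

Let $\varphi$ have the type of $\varphi_i$. The isomorphism between their data lifts to an isomorphism $h$ from the new $1$-skeleton of $K_{\varphi_i}$ to that of $K_\varphi$, since these complexes are the universal covers. On both sides, $U$ is identified with the group of pairs formed by an element of $\Phi$ and a lift of its action. So there is an automorphism $\alpha$ of $U$ with
\[h(ux)=\alpha(u)h(x)\quad\text{and}\quad\alpha(u)\in uF\qquad(u\in U).\]
The two loops correspond, so $\varphi\alpha(f_i)=1$.

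Let $\pi$ denote the projections to $X$, and let $P'$ be a component of $P_{\varphi_i}$. On $P'$, the maps $\pi h$ and $\pi$ lift the same map to $X/F$, so $\pi h=g\pi$ on $P'$ for some $g\in F$. If $u$ stabilizes $P'$ and $x\in P'$, then
\[\alpha(u)g\,\pi(x)=\pi h(ux)=gu\,\pi(x).\]
The element $u^{-1}g^{-1}\alpha(u)g$ belongs to $F$ and fixes $\pi(x)$, so it is trivial. Thus $\alpha=\ad(g)$ on the stabilizer of $P'$.
\end{proof}

\begin{lemme}\label{rigid}
Let $\varphi:G\to H$ be a retraction. If a homomorphism $\beta:U\to G$ is a conjugation on every $\varphi$-peripheral subgroup, then it kills no element of infinite order.
\end{lemme}

\begin{proof}
By Lemma \ref{basic}, $\beta$ is a conjugation on every finite subgroup of $U$. It extends in the usual way to an endomorphism of $G$ that is a conjugation on every finite subgroup. Indeed, by $(*)$, the group $G$ is built from $U$ by successive amalgamations with finite groups and HNN extensions over finite subgroups. For an amalgamation over $C$, with $\beta=\ad(g)$ on $C$, use $\ad(g)$ on the new factor. For a stable letter $t$, with $\beta=\ad(g)$ on $C$ and $\beta=\ad(g')$ on $tCt^{-1}$, put $\beta(t)=g'tg^{-1}$.

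We may now replace $\beta$ by a power, since this can only enlarge its kernel. Let $q_0:G\to G/G'$ be the quotient map. As $\mathrm{Hom}(G,G/G')$ is finite, $q_0\beta^{j+m}=q_0\beta^j$ for some $j,m\geq1$. Put $q=q_0\beta^j$ and $G''=\ker q$. This finite-index subgroup is torsion-free, because $\beta$ is injective on finite subgroups. Replacing $\beta$ by $\beta^m$, we have $q\beta=q$. If $\beta=\ad(g)$ on a subgroup, then $\beta^n$ is the conjugation by $\beta^{n-1}(g)\cdots\beta(g)g$ on that subgroup, and $q$ maps this element to $q(g)^n$. Taking $n=[G:G']$, we may assume that $\beta$ preserves $G''$ and agrees on each $\varphi$-peripheral subgroup with the conjugation by an element of $G''$.

Let $L=U\cap G''$. By $(*)$, it is a vertex stabilizer for an action of $G''$ on a tree with trivial edge stabilizers. So it is a free factor of $G''$, and there is a retraction $\rho:G''\to L$. The endomorphism $b=\rho\beta_{|L}$ of $L$ is a conjugation on $L\cap A$ for every $\varphi$-peripheral subgroup $A$. These intersections are the images of the fundamental groups of the components of $P_\varphi/L$ in that of $K_\varphi/L$. By Lemmas \ref{oneended} and \ref{basic}, the pair $(K_\varphi/L,P_\varphi/L)$ satisfies the hypotheses of Lemma \ref{surface}. Hence $b$ is injective, and so $\beta$ is injective on the finite-index subgroup $L$ of $U$.
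\end{proof}

\begin{proof}[Proof of Proposition \ref{HU}]
Suppose that $U\neq H$, and take $\varphi_i$ and $f_i$ from Lemma \ref{list}. Let $\mathcal{A}_i$ be a finite family of finite sets that generate representatives of the conjugacy classes of $\varphi_i$-peripheral subgroups. Write $U=\langle\bm{u}\mid R_U(\bm{u})=1\rangle$ with $\bm{u}$ and $R_U$ finite, and choose words with $a=v_a(\bm{u})$ for $a\in U$. Keep the notation $\bm{s}$, $w_g$, $\mathcal{R}$ from the proof of Lemma \ref{retract}. Consider the sentence
\[\forall\bm{x}\ \Bigl(\mathcal{R}(\bm{x})\Rightarrow\bigvee_{i=1}^k\exists\bm{y}\,\Bigl(R_U(\bm{y})=1\ \wedge\ v_{f_i}(\bm{y})=1\ \wedge\bigwedge_{A\in\mathcal{A}_i}\exists z\bigwedge_{a\in A}v_a(\bm{y})=z\,w_a(\bm{x})\,z^{-1}\Bigr)\Bigr).\]
Once the existential quantifiers are moved to the front, it is a $\forall\exists$-sentence with parameters in $H$. It holds in $H$: a solution of $\mathcal{R}$ defines a retraction $\varphi$, and we can take $\bm{y}=\varphi\alpha(\bm{u})$ with $i$ and $\alpha$ given by Lemma \ref{list}. So it holds in $G$. For $\bm{x}=\bm{s}$ it provides an index $i$ and a homomorphism $U\to G$ that kills $f_i$ and is a conjugation on every $\varphi_i$-peripheral subgroup. Since $f_i$ has infinite order, this contradicts Lemma \ref{rigid}.
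\end{proof}

\subsection{Proof of Theorem \ref{main}}

By Proposition \ref{HU} and $(*)$, the group $G$ acts on a tree with finite quotient and finite edge stabilizers, in which one vertex $v_H$ has stabilizer $H$ and all vertices outside its orbit have finite stabilizer. Choose such a tree with as few orbits of vertices as possible.

Suppose that some vertex $v$ is not in the orbit of $v_H$. By Lemma \ref{retract}, $G_v$ fixes a translate of $v_H$, hence the segment from $v$ to that translate. This segment contains an edge $e$ from a translate $v'$ of $v$ to a vertex outside the orbit of $v$. We have $G_v\subset G_e\subset G_{v'}$ and $|G_v|=|G_{v'}|$, so $G_e=G_{v'}$. Collapsing the orbit of $e$ then removes one orbit of vertices and leaves the other stabilizers unchanged, a contradiction.

So $G$ is an HNN extension of $H$ with stable letters $t_1,\dots,t_n$, where $t_i$ conjugates a finite subgroup $C_i$ of $H$ into $H$. We have $n\geq1$ because $H\neq G$. If $\varphi:G\to H$ is a retraction, then $\varphi(t_i)$ and $t_i$ conjugate $C_i$ in the same way. Replacing $t_i$ by $\varphi(t_i)^{-1}t_i$, we get
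\[G=\langle H,t_1,\dots,t_n\mid[t_i,c]=1\text{ for all }c\in C_i,\ 1\leq i\leq n\rangle.\]

Fix $i$, and put $C=C_i$ and $N=N_H(C)$. We claim that \emph{every $z\in G\setminus C$ has infinitely many $N$-conjugates.} First let $z\in H\setminus C$, and suppose that its $N$-conjugates form a finite set $O\subset H$. The universal sentence ``every element normalizing $C$ conjugates $z$ into $O$'' holds in $H$, hence in $G$. But $t_i$ normalizes $C$, and $t_izt_i^{-1}\notin H$ by Britton's lemma. This proves the claim for $z\in H$, and shows that $N$ is infinite. If $z\notin H$, its centralizer in $N$ lies in the finite group $H\cap zHz^{-1}$, and the claim follows again.

Let $H_j=\langle H,t_1,\dots,t_j\rangle$, so that $H_0=H$, $H_n=G$ and
\[H_i=\langle H_{i-1},t_i\mid[t_i,c]=1\text{ for all }c\in C\rangle.\]
The normalizer $N_{H_{i-1}}(C)$ contains $N$, so it is infinite. If it were virtually cyclic, it would have a normal infinite cyclic subgroup, whose generator would have at most two $N$-conjugates. The claim forbids this. The claim also shows that every finite subgroup normalized by $N$ lies in $C$, so $E_{H_{i-1}}(N_{H_{i-1}}(C))=C$. Finally, $H_i$ is finitely generated and virtually free, hence hyperbolic, and it is not virtually cyclic. Therefore $H_i$ is a legal large extension of $H_{i-1}$ for every $i$, and $G$ is a multiple legal large extension of $H$.\qed

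\end{document}
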